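# L-functions of Kloosterman sheaves: the regular range and one case beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all ranks $N\ge3$ and all highest weights for which the motive attached to a moment of the Kloosterman sheaf $\mathrm{Kl}_N$ has Hodge numbers at most one. In each case its $L$-function has a meromorphic continuation and a functional equation. Using triality, we prove the same for $\mathrm{Sym}^5\mathrm{Kl}_4$, whose motive is irreducible and has a Hodge number equal to two. This extends a theorem of Qin.

## 1. Introduction

Let $N=n+1$, let $\psi$ be a nontrivial additive character of $\mathbb F_p$, and let $q$ be a power of $p$. The Kloosterman sums
$$\mathrm{Kl}_N(a;q)=\sum_{x_1\cdots x_N=a}\psi\bigl(\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}(x_1+\dots+x_N)\bigr),\qquad a\in\mathbb F_q^\times,$$
are $(-1)^n$ times the Frobenius traces of Deligne's sheaf $\mathrm{Kl}_N$ on $\mathbb G_m$, which has rank $N$ and weight $n$. The moments of $\mathcal F=\mathrm{Sym}^k\mathrm{Kl}_N$ give rise to the Euler product
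$$L^S(\mathcal F;s)=\prod_{p\notin S}\det\bigl(1-p^{-s}\mathrm{Frob}_p\mid \mathrm H^1_{\rm mid}(\mathbb G_{m,\bar{\mathbb F}_p},\mathcal F)\bigr)^{-1}.$$
Here $S$ is a finite set of primes and $\mathrm H^1_{\rm mid}$ is the image of $\mathrm H^1_c$ in $\mathrm H^1$.

We say that $\mathcal F$ *satisfies (FE)* if $L^S(\mathcal F;s)$ can be completed to a meromorphic function $\Lambda$ on $\mathbb C$ with
$$\Lambda(s)=\pm\Lambda(nk+2-s).$$
The completion consists of gamma factors, an exponential factor and finitely many Euler factors rational in $p^{-s}$.

Fresán, Sabbah and Yu [FSY] proved (FE) for $N=2$ and all $k$. Lim, Tu and Yu [LTY] treat twisted moments in the same rank. In higher rank, the best result we know of is the following.

**Theorem 1.1 (Qin [Q1]).** *$\mathrm{Sym}^k\mathrm{Kl}_N$ satisfies (FE) for $N=3$, $k\le9$; for $N=5$, $k\le 4$; and for $N\in\{4,7,8,10,11,13\}$, $k\le3$.*

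Qin also proves modularity for $\mathrm{Sym}^4\mathrm{Kl}_4$ and for the highest weights $(2,1)$ and $(2,2)$ in rank three. The function $\Lambda$ is called holomorphic in [Q1]. Potential automorphy yields only a meromorphic function, and that is what we claim throughout.

### 1.1. Kloosterman sheaves

From now on $N\ge3$. Put $G=\mathrm{SL}_N$ for odd $N$ and $G=\mathrm{Sp}_N$ for even $N$. For odd $p$, this is the monodromy group of $\mathrm{Kl}_N(n/2)$ [K, Ch. 11].

Let $\omega_i$ be the fundamental weights of $G$. For a nonzero dominant weight $\lambda=\sum\lambda_i\omega_i$, put
$$k=\sum i\lambda_i,\qquad m=nk,\qquad d=\sum i(N-i)\lambda_i .$$
The irreducible representation $V_\lambda\subset\mathrm{Std}^{\otimes k}$ defines a summand $\mathrm{Kl}_N^\lambda$ of $\mathrm{Kl}_N^{\otimes k}$. For example, $\mathrm{Kl}_N^{k\omega_1}=\mathrm{Sym}^k\mathrm{Kl}_N$. We define its $L$-function and the property (FE) as above.

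This $L$-function is that of a motive $\mathrm M_N^\lambda$ over $\mathbb Q$ of weight $m+1$. We call the motive *regular* if all its Hodge numbers are at most $1$.

### 1.2. Main results

**Theorem 1.2.** *$\mathrm{Sym}^k\mathrm{Kl}_N$ satisfies (FE) in the following range.*

| $k$ | $1,2$ | $3$ | $4$ | $5$ | $6,7,8,9$ |
|---|---|---|---|---|---|
| $N$ | all | $N\le13$, $N=15$ | $N\le6$ | $N\le4$ | $N=3$ |

The nontrivial pairs $(N,k)$ not covered by [Q1] are
$$(6,3),\quad(9,3),\quad(12,3),\quad(15,3),\quad(6,4),\quad(4,5).$$
Theorem 1.2 follows from the next two results. The first treats all highest weights.

**Theorem 1.3.** *The motive $\mathrm M_N^\lambda$ is regular if and only if $\lambda$ or its dual appears below. In all these cases $\mathrm{Kl}_N^\lambda$ satisfies (FE).*

| $\lambda$ | $N$ |
|---|---|
| $\omega_1,\ 2\omega_1,\ \omega_2$; also $\omega_1+\omega_{N-1}$ for odd $N$ | all (the motive is zero) |
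| $3\omega_1$ | $N\le13$, $N=15$ |
| $4\omega_1$ | $N\le6$ |
| $\omega_1+\omega_2$ | $N\le9$ |
| $\omega_3$ | $6\le N\le19$, $N=21$ |
| $\omega_4$ | $8\le N\le12$ |
| $a\omega_1\ (5\le a\le9)$, $\ a\omega_1+\omega_2\ (2\le a\le4)$, $\ 2\omega_1+2\omega_2$ | $3$ |
| $2\omega_2,\ 3\omega_2,\ 4\omega_2,\ 2\omega_1+\omega_2,\ \omega_1+2\omega_2$ | $4$ |
| $2\omega_2,\ \omega_1+\omega_3,\ \omega_2+\omega_3,\ 2\omega_1+\omega_3,\ 2\omega_1+\omega_4$ | $5$ |
| $2\omega_2,\ 2\omega_3,\ \omega_1+\omega_3,\ \omega_2+\omega_3$ | $6$ |
| $\omega_1+\omega_5$ | $7$ |
| $\omega_5$ | $10$ |
| $\omega_6$ | $12$ |

This is therefore the exact range in which the theorem of Patrikis and Taylor, used in [FSY] and [Q1], applies to $\mathrm M_N^\lambda$. The second result lies outside that range.

**Theorem 1.4.** *The motive of $\mathrm{Sym}^5\mathrm{Kl}_4$ has Hodge numbers*
$$(h^{a,16-a})_{4\le a\le12}=(1,0,1,1,2,1,1,0,1).$$
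*For a set of primes $\ell$ of positive density, its $\ell$-adic realization, twisted to weight zero, has Zariski dense image in $\mathrm O_8$. It becomes cuspidal automorphic over a totally real Galois extension of $\mathbb Q$, and $\mathrm{Sym}^5\mathrm{Kl}_4$ satisfies (FE).*

One expects (FE) for all $N$ and $\lambda$, and we do not prove this. The first symmetric powers left open are $(N,k)=(3,10)$, $(4,6)$, $(5,5)$, $(7,4)$ and $(14,3)$.

In Theorem 1.4, finitely many Euler factors are defined on the automorphic side. Its proof uses Theorem 5.3, quoted from [FP, BP]. That theorem rests on Mok's endoscopic classification for unitary groups and shares its dependence on the twisted weighted fundamental lemma. The proof of Theorem 1.3 does not use Theorem 5.3.

### 1.3. Idea of the proof

Our motives are a variant of those in [FSY, Q1]. The associated Galois representations go back to Yun [Y]. For symmetric powers, Qin [Q2] computed the Hodge numbers by irregular Hodge theory when $\gcd(k,N)=1$ or $N=3$.

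We compute instead an equivariant Euler characteristic on a toric variety, in the manner of Danilov and Khovanskii [DK]. The hypersurface involved may have nodes, but Saito's comparison of the Hodge and pole order filtrations covers the half of the Hodge numbers that we need. The classification then reduces to the first seven coefficients of a power series.

For $\mathrm{Sym}^5\mathrm{Kl}_4$, the Hodge cocharacter in $\mathrm{SO}_8$ is $(4,2,1,0)$. Its weights on a half-spin representation are distinct, so that representation is potentially automorphic. We return to the standard representation by triality.

The use of triality for functorial transfer is due to Chenevier–Lannes and Chenevier–Gan; see [CG]. It leaves an ambiguity at every place, which we remove with Galois representations. The twist over a CM field used in this step is the usual device for mixed parity, as in [P].

### 1.4. Organization of the article

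Section 2 collects local properties of the sheaves. Section 3 constructs the motives and computes their Hodge numbers. Theorem 1.3 is proved in Section 4 and Theorem 1.4 in Section 5. The appendix computes one Frobenius polynomial.

Frobenius elements are geometric, and $\mathbb Q_\ell(-1)$ has Hodge–Tate weight $1$. We fix isomorphisms $\bar{\mathbb Q}_\ell\simeq\mathbb C$.

## 2. Local properties of Kloosterman sheaves

Let $V\subset\mathrm{Std}^{\otimes k}$ be a subrepresentation, with associated sheaf $\mathcal F$ of weight $m$. We also write $V$ for the generic stalk of $\mathcal F$.

### 2.1. The structure at $0$

Inertia acts on $\mathrm{Kl}_N$ by one unipotent Jordan block, and the Frobenius eigenvalues are $1,p,\dots,p^n$ [K, Ch. 7]. Grade $\mathrm{Std}$ accordingly in degrees $0,\dots,n$, and let $\tilde P(t)$ be the graded dimension of $V$.

By $\mathfrak{sl}_2$-theory, the eigenvalues on $V^{I_0}$ are the $p^a$ with $a\le m/2$, with multiplicities $[t^a](1-t)\tilde P(t)$.

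For $V=V_\lambda$, Weyl's formula gives $\tilde P=t^{(m-d)/2}P$, where
$$P(t)=\sum_{i=0}^dP_it^i=\prod_{\alpha>0}\frac{1-t^{\langle\lambda+\varrho,\alpha^\vee\rangle}}{1-t^{\langle\varrho,\alpha^\vee\rangle}},\qquad \varrho=\sum\omega_i. \tag{2.1}$$
We have $P_i=P_{d-i}$ and $\dim V^{I_0}=b$, where $b:=P_{\lceil d/2\rceil}$.

### 2.2. The structure at $\infty$

Suppose $p\nmid2N$. After pullback by $t\mapsto t^N$, the inertia representation of $\mathrm{Kl}_N$ is
$$\bigoplus_{z^N=1}\mathcal L_{\psi(Nzt)}\otimes\mathcal L_2^{\otimes n},$$
where $\mathcal L_2$ is the quadratic Kummer sheaf [FW, §1].

Put $\zeta=e^{2\pi i/N}$ and $\Delta=\mathrm{diag}(\zeta,\zeta^2,\dots,\zeta^N)\in\mathrm{Lie}\,G$. For even $N$, we use the symplectic form pairing $e_j$ with $e_{j+N/2}$. Let $\nu=\dim\ker(\Delta\mid V)$. For large $p$ we obtain
$$\mathrm{Sw}_\infty\mathcal F=(\dim V-\nu)/N .$$

If $m$ is odd, the Kummer factor forces $V^{I_\infty}=0$. In general, the Frobenius eigenvalues on $V^{I_\infty}$ are $p^{m/2}$ times roots of unity. Indeed, inertia acts on $\mathrm{Kl}_N$ irreducibly through a finite group. A power of Frobenius is therefore scalar, and $\det\mathrm{Kl}_N=\bar{\mathbb Q}_\ell(-nN/2)$.

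### 2.3. The middle cohomology

For odd $p$ we have $\mathrm H_c^2(\mathcal F)=V_G(-1)$ and an exact sequence
$$0\to V^G\to V^{I_0}\oplus V^{I_\infty}\to \mathrm H^1_c(\mathcal F)\to \mathrm H^1_{\rm mid}(\mathcal F)\to0. \tag{2.2}$$
For every $p$, Weil II identifies $\mathrm H^1_{\rm mid}$ with the weight $m+1$ part of $\mathrm H^1_c$. For $V=V_\lambda$ and large $p$, the Grothendieck–Ogg–Shafarevich formula gives
$$\dim \mathrm H^1_{\rm mid}(\mathcal F)=(\dim V-\nu)/N-b-\dim V^{I_\infty}. \tag{2.3}$$

## 3. The motives and their Hodge numbers

### 3.1. Construction

For $k=1$ the middle cohomology vanishes, and we take the zero motive. Assume $k\ge2$, so that $m\ge4$. Consider the graded ring
$$R=\mathbb Z[z,x_{ij}]_{1\le i\le k,\,1\le j\le N}\Big/\Bigl(\prod_jx_{ij}-z\Bigr)_{1\le i\le k},\qquad\deg x_{ij}=1 .$$
It has a basis of monomials $z^e\prod x_{ij}^{a_{ij}}$ with $e\ge0$ and $\min_ja_{ij}=0$ for each $i$. These form a saturated semigroup, so $R$ is a normal toric ring.

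Put $\tilde T=\operatorname{Spec}R[1/z]$ and $T=\tilde T/\mathbb G_m$, a torus of dimension $m$. Let $Z\subset T$ be the zero locus of $f=\sum x_{ij}$. The group $S_k$ acts on the index $i$.

Choose a smooth projective $S_k$-equivariant toric resolution $X\to\operatorname{Proj}R$, with boundary $D$. Let $Y\subset X$ be the divisor of $f$.

**Lemma 3.1.** *In every characteristic, $Y$ is transverse to all strata of $D$. Its singular points are the points $x_{ij}=c_i$ with $c\in\mu_N^k/\mu_N$ and $\sum c_i=0$. They are ordinary double points if the characteristic does not divide $2N$.*

*Proof.* On a boundary orbit of $\operatorname{Proj}R$, the nonzero $x_{ij}$ are independent homogeneous coordinates, and $f$ is their sum. So $f$ cuts out a smooth or empty divisor there. Each stratum of $D$ maps smoothly onto such an orbit, which proves transversality.

The Lie algebra of $\tilde T$ consists of the matrices with equal row sums. Hence $df=\sum x_{ij}\,d\log x_{ij}$ vanishes exactly when $x_{ij}=c_i$ and $\sum c_i=0$. The $c_i^N$ are then all equal.

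On the étale cover $z=1$ of $T$, the Hessian of $f$ at such a point consists of $k$ blocks, of determinants $Nc_i^n$. ∎

Set
$$\mathrm M_k=\mathrm{sgn}^n\otimes\mathrm{gr}^W_{m-1}\mathrm H^{m-1}_c(Z)(-1).$$
Over $\mathbb Q$ this is a Nori motive with an action of $S_k$. Over $\bar{\mathbb F}_p$ we use the same formula with Frobenius weights.

**Proposition 3.2.** *For every $p\neq\ell$, the space $\mathrm M_k$ formed over $\bar{\mathbb F}_p$ is isomorphic to $\mathrm H^1_{\rm mid}(\mathrm{Kl}_N^{\otimes k})$, compatibly with $S_k$ and Frobenius.*

*Proof.* The Künneth formula gives
$$\mathrm H_c^{m+i}(\tilde T,\mathcal L_{\psi(f)})=\mathrm{sgn}^n\otimes \mathrm H^i_c(\mathbb G_m,\mathrm{Kl}_N^{\otimes k}).$$
The torus $\tilde T$ is the complement of the zero section in a line bundle over $T$, and $f$ is linear on the fibres. The cohomology of $\mathcal L_{\psi(f)}$ on a fibre vanishes unless the fibre lies over $Z$. We obtain a long exact sequence
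$$\mathrm H_c^{i-1}(T)\to \mathrm H^i_c(\tilde T,\mathcal L_{\psi(f)})\to \mathrm H_c^{i-2}(Z)(-1)\to \mathrm H_c^i(T). \tag{3.1}$$
For $i=m+1$ the outer terms have weights $0$ and $2$. Taking the part of weight $m+1$ proves the claim. ∎

For odd $N$, define $\mathrm M_N^\lambda$ by applying the Young symmetrizer of $\lambda$ to $\mathrm M_k$.

For even $N$, the representation $V_\lambda$ is the intersection of a Schur functor with the kernels of the symplectic contractions. These contractions are geometric. Restriction to the locus $x_{i'j}=-x_{ij}$ $(1\le j\le N)$, followed by integration along the resulting $\mathbb G_m^n$-fibres, gives a morphism $\mathrm M_k\to\mathrm M_{k-2}(-n)$. The target is zero if $k\le3$.

Under (3.1), this morphism is induced by the cup product pairing $\mathrm{Kl}_N^{\otimes2}\to\bar{\mathbb Q}_\ell(-n)$, which is the symplectic form. We define $\mathrm M_N^\lambda$ as the corresponding intersection in $\mathrm M_k$.

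### 3.2. The $\ell$-adic realizations

**Proposition 3.3.** *The semisimplified realizations of $\mathrm M^\lambda_N$ form a weakly compatible system over $\mathbb Q$, pure of weight $m+1$. Its partial $L$-function is $L^S(\mathrm{Kl}_N^\lambda;s)$ for suitable $S$. Each member has a perfect $(-1)^{m+1}$-symmetric pairing with values in $\mathbb Q_\ell(-m-1)$.*

*Proof.* Let $\tilde Y$ be the blow-up of $Y_{\mathbb Q}$ at its nodes. Removing finitely many points from $Z$ does not change $\mathrm H_c^{m-1}$. Hence $\mathrm M_N^\lambda(1)$ embeds in $\mathrm H^{m-1}(\tilde Y)$.

Spread out $\tilde Y$, its boundary and its exceptional divisors over some $\mathbb Z[1/S]$. By the comparison theorems, the realizations are de Rham, and crystalline for $\ell\notin S$. Their Hodge–Tate weights are given by the Hodge numbers.

At $p\notin S\cup\{\ell\}$ they are unramified, and Proposition 3.2 identifies them with $\mathrm H^1_{\rm mid}(\mathrm{Kl}_N^\lambda)$. The Frobenius polynomial is the weight $m+1$ factor of the $L$-function of the sheaf over $\mathbb F_p$. It is independent of $\ell$. It is rational because a change of $\psi$ only translates the sheaf on $\mathbb G_m$.

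An ample class on $\tilde Y$ defined over $\mathbb Q$ gives a Galois-equivariant polarization of $\mathrm H^{m-1}(\tilde Y)$. This is nondegenerate on every Hodge substructure. The existence of such a pairing passes to the semisimplification. ∎

### 3.3. The Hodge numbers

For $V=V_\lambda$, put
$$H(t)=\sum_jH_jt^j=\frac{1-t}{1-t^N}P(t),\qquad J=\lceil d/2\rceil-N .$$
Define
$$\Sigma=2\sum_{j<J}H_j+\begin{cases}2H_J&d\text{ even},\\ H_J&d\text{ odd},\end{cases}\qquad\quad \iota=b+\Sigma-\frac{\dim V-\nu}{N}. \tag{3.2}$$
Write $h_j$ for the Hodge number $h^{a,m+1-a}$ of $\mathrm M_N^\lambda$ with $a=(m-d)/2+N+j$. By Hodge symmetry, the $h_j$ with $j\le J$ determine all the Hodge numbers.

**Theorem 3.4.** *We have $h_j=H_j$ for $j<J$, and $h_J=H_J-\iota$. Moreover $0\le\iota\le\nu$.*

*Proof.* **Step 1: an Euler characteristic.** For a complex variety $B$ with an action of $S_k$, put
$$e(B)=\sum_{i,a}(-1)^i[\mathrm{gr}_F^a\mathrm H_c^i(B)]\,t^a,$$
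with coefficients in the representation ring of $S_k$.

The space $Q=X^*(T)\otimes\mathbb C$ is a sum of $n$ copies of the permutation representation. Thus $\wedge^{m-u}Q=\mathrm{sgn}^n\otimes\wedge^uQ$. Put
$$\Theta(t)=\sum_u(-t)^u[\wedge^uQ],\qquad R(t)=\sum_j[R_j\otimes\mathbb C]\,t^j.$$
Then $e(T)=(-1)^m\mathrm{sgn}^n\,\Theta(t)$.

Let $U=T\setminus Z$. Since $Y$ is transverse to $D$, the Hodge filtration on $\mathrm H^*(U)$ is computed by the complexes
$$F^a=\Omega_X^\bullet(\log D)\otimes F_{\bullet-a}\mathcal O_X(*Y).$$
Here $F_\bullet$ is Saito's Hodge filtration, and the filtered cohomology is strict.

For a divisor with only ordinary double points in a smooth $m$-fold,
$$F_i\mathcal O(*Y)=\mathcal O((i+1)Y)\qquad\text{for }0\le i\le m/2-1$$
([Sa]; see also [MP, Thm. D]). So for $j\le m/2$, the complex $F^{m+1-j}$ has the terms $\wedge^{m-u}Q\otimes\mathcal O((j-u)Y)$ with $0\le u<j$.

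The nef toric line bundle $\mathcal O(iY)$ has no higher cohomology, and its sections are $R_i\otimes\mathbb C$. Therefore
$$\sum_i(-1)^i[F^{m+1-j}\mathrm H^i(U)]=(-1)^m\mathrm{sgn}^n\,[t^j]\,(R(t)-1)\Theta(t).$$
By Poincaré duality, $t\,e(U)$ agrees with $(-1)^m\mathrm{sgn}^n(1-t)(R(t)-1)\Theta(t)$ in degrees at most $m/2$. Since $e(Z)=e(T)-e(U)$, in the same degrees we have
$$(-1)^{m+1}\mathrm{sgn}^n\bigl(t\,e(Z)-e(T)\bigr)\equiv(1-t)R(t)\Theta(t). \tag{3.3}$$

A permutation with cycle lengths $k_1,k_2,\dots$ has traces
$$\frac1{1-t^N}\prod_i\frac{1-t^{Nk_i}}{(1-t^{k_i})^N}\quad\text{on }R(t),\qquad\prod_i(1-t^{k_i})^n\quad\text{on }\Theta(t).$$
Hence $(1-t^N)R(t)\Theta(t)$ is the class of the graded $S_k$-module $\mathrm{Std}^{\otimes k}$.

**Step 2: the local terms.** Let $V$ first be a Schur functor of $\mathrm{Std}$. Apply its Young symmetrizer to
$$(-1)^{m+1}\mathrm{sgn}^n\sum_i(-1)^i\bigl([\mathrm H_c^i(Z)(-1)]-[\mathrm H_c^i(T)]\bigr).$$
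The result is a virtual Galois representation $C$, graded by weight. By (3.1), it specializes to $\mathrm H^1_c(\mathcal F)-\mathrm H^2_c(\mathcal F)$ at all large primes.

By (3.3) and the de Rham comparison theorem [Be], the Hodge–Tate multiplicities of $C$ in degrees at most $m/2$ are the coefficients of $(1-t)\tilde P/(1-t^N)$.

The weight $m+1$ part of $C$ is the class of our motive. By Section 2, every other nonzero part $C_w$ has even weight, and the Frobenius eigenvalues of $C_w(w/2)$ are roots of unity. They have bounded degree over $\mathbb Q_\ell$, so the traces take finitely many values. By Chebotarev's theorem, the character of $C_w(w/2)$ is constant on an open subgroup. Hence $C_w$ contributes only in Hodge degree $w/2$.

Subtracting these contributions by means of (2.2), we find for $a\le m/2$ that
$$h^{a,m+1-a}=[t^a]\frac{t^N(1-t)}{1-t^N}\tilde P(t)-\kappa\,\delta_{a,m/2},\qquad\kappa=\dim V^{I_\infty}-\dim V^G. \tag{3.4}$$

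This also holds, trivially, for $k=0,1$. It is additive in $V$ and compatible with Tate twists. Since the Schur functors span the representation ring of $G$, it holds for $V_\lambda$. Thus $h_j=H_j$ for $j<J$, and $h_J=H_J-\kappa$ if $d$ is even.

**Step 3: the last number.** By (2.3), $\dim\mathrm M_N^\lambda=\Sigma-\iota-\kappa$. If $d$ is odd, then $\kappa=0$, so $h_J=H_J-\iota$. If $d$ is even, (3.4) gives the dimension $\Sigma-2\kappa$, so $\kappa=\iota$.

It remains to bound $\iota$. Put $c=\lceil d/2\rceil$. Telescoping and the symmetry of $P$ give
$$b+\Sigma=\sum_{i\equiv c\ (\mathrm{mod}\ N)}P_i.$$
Define $w\in G$ by $we_j=e_{j+1}$ for $j<N$ and $we_N=(-1)^ne_1$. Its eigenvalues on $\mathrm{Std}$ are $\zeta^{j-n/2}$, $0\le j\le n$. So the sum above is the multiplicity of the eigenvalue $\zeta^{c-d/2}$ of $w$ on $V$.

We have $w\Delta w^{-1}=\zeta^{-1}\Delta$, and $w^N=(-1)^d$ on $V$. Thus $w$ permutes the eigenspaces of $\Delta$ with nonzero eigenvalue in orbits of length $N$. Together they contribute exactly $(\dim V-\nu)/N$ to this multiplicity. Hence $\iota$ is the multiplicity of $\zeta^{c-d/2}$ on $\ker\Delta$, which lies between $0$ and $\nu$. ∎

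## 4. L-functions in the regular range

### 4.1. The classification

By Theorem 3.4, the motive is regular if $H_j\le1$ for all $j\le J$. It is not regular if $H_j\ge2$ for some $j<J$. Otherwise the first coefficient exceeding $1$ is $H_J$, and we call $\lambda$ *borderline*. We work up to duality.

Let $s$ be the number of nonzero $\lambda_i$, and $s_2$ the number of $\lambda_i\ge2$. Let $e$ be the number of edges of the Dynkin diagram that meet the support of $\lambda$. Counting vectors at depth one and two below the highest weight gives $P_1=s$ and $P_2=\binom s2+s_2+e$. Hence
$$H_0=1,\qquad H_1=s-1,\qquad H_2=\tbinom s2-s+s_2+e .$$

**Case 1: $s\ge3$.** Here $N\ge5$ and $d\ge4N-6$, so $J\ge2$. Since $H_1\ge2$, the motive is not regular.

**Case 2: $s\le2$ and $H_2\ge2$.** Regularity requires $J\le2$, that is, $d\le2N+4$. These weights have $d\ge3N-5$, so $N\le9$. The solutions are as follows.

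| $N$ | $J\le1$ (regular) | $J=2$ (borderline) |
|---|---|---|
| 3 | $2\omega_1+2\omega_2$ | $3\omega_1+2\omega_2$ |
| 5 | $2\omega_2,\ \omega_1+\omega_3,\ \omega_2+\omega_3,\ 2\omega_1+\omega_4$ | $2\omega_1+\omega_2,\ 2\omega_1+\omega_3$ |
| 6 | | $2\omega_2$ |
| 7 | $\omega_1+\omega_5$ | $\omega_1+\omega_3,\ \omega_1+\omega_4,\ 2\omega_1+\omega_6$ |
| 9 | | $\omega_1+\omega_7$ |

**Case 3: $s\le2$ and $H_2\le1$.** This means $s_2+e\le2$. The weights in the first row of Theorem 1.3 have $J<0$. All others belong to the families below, where the letter $r$ indicates that $N=2r$ is even.

The coefficients come from expanding (2.1). A displayed coefficient $H_j$ is valid whenever $j\le J$.

| $\lambda$ | $H_0,H_1,\dots$ | $J$ |
|---|---|---|
| $3\omega_1$ | $1,0,1,1,1,1,2$ | $\lceil(N-3)/2\rceil$ |
| $a\omega_1$; $N=3$ | $1,0,1,1,1,1,2$ | $a-3$ |
| $a\omega_1$; $a,N\ge4$ | $1,0,1,1,2$ | $\lceil an/2\rceil-N$ |
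| $\omega_3$; $N\ge6$ | $1,0,1,1,1,1,2$ | $\lceil(N-9)/2\rceil$ |
| $\omega_i$; $4\le i\le N/2$, $\ N-2i\ne0,2$ | $1,0,1,1,2$ | $\lceil i(N-i)/2\rceil-N$ |
| $\omega_{r-1}$; $r\ge5$ | $1,0,1,1,1,2$ | $\lfloor r^2/2\rfloor-2r$ |
| $\omega_r$; $r\ge4$ | $1,0,0,1,1,1,2$ | $\lceil r^2/2\rceil-2r$ |
| $a\omega_2$; $N=4$ | $1,0,1,1,2$ | $2a-4$ |
| $2\omega_r$; $r\ge3$ | $1,0,1,1,2$ | $r^2-2r$ |
| $a\omega_r$; $a,r\ge3$ | $1,0,1,2$ | $\ge8$ |
| $a\omega_1+\omega_2$; $N=3$ | $1,1,1,2$ | $a-2$ |
| $a\omega_1+\omega_2$; $N=4$ | $1,1,1,2$ | $\lceil3a/2\rceil-2$ |
| $\omega_1+a\omega_2$; $N=4$ | $1,1,1,2$ | $2a-2$ |
| $\omega_1+\omega_2$; $N\ge5$ | $1,1,1,2$ | $\lceil(N-5)/2\rceil$ |
| $\omega_1+\omega_r$; $r\ge3$ | $1,1,1,2$ | $\lfloor r^2/2\rfloor-r$ |
| $\omega_{r-1}+\omega_r$; $r\ge3$ | $1,1,1,\ge2$ | $r^2-2r$ |

**The borderline weights.** Besides those of Case 2, they are:

- $3\omega_1$ for $N=14,15$, and $\omega_3$ for $N=20,21$;
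- $\omega_1+\omega_2$ for $N=10,11$;
- $9\omega_1$ and $5\omega_1+\omega_2$ for $N=3$;
- $5\omega_1$, $4\omega_2$ and $3\omega_1+\omega_2$ for $N=4$;
- $4\omega_1$ and $\omega_2+\omega_3$ for $N=6$;
- $\omega_5$ for $N=11$, and $\omega_4,\omega_6$ for $N=12$.

No sum of $k$ roots of unity of order dividing $N$ vanishes if $k=3$ and $3\nmid N$. The same holds if $N$ is a power of a prime not dividing $k$. In these situations $\nu=\iota=0$, and the motive is not regular.

Ten weights remain, and (3.2) gives the following values.

| $N$ | $\lambda$ | $H_0,\dots,H_J$ | $\dim V$ | $\nu$ | $b$ | $\iota$ |
|---|---|---|---|---|---|---|
| 3 | $9\omega_1$ | $1,0,1,1,1,1,2$ | 55 | 1 | 5 | 1 |
| 15 | $3\omega_1$ | $1,0,1,1,1,1,2$ | 680 | 5 | 32 | 1 |
| 21 | $\omega_3$ | $1,0,1,1,1,1,2$ | 1330 | 7 | 50 | 1 |
| 6 | $4\omega_1$ | $1,0,1,1,2$ | 126 | 6 | 12 | 2 |
| 12 | $\omega_4$ | $1,0,1,1,2$ | 429 | 9 | 27 | 2 |
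| 12 | $\omega_6$ | $1,0,0,1,1,1,2$ | 429 | 9 | 25 | 2 |
| 6 | $\omega_2+\omega_3$ | $1,1,1,2$ | 126 | 6 | 13 | 1 |
| 4 | $4\omega_2$ | $1,0,1,1,2$ | 55 | 3 | 5 | 2 |
| 5 | $2\omega_1+\omega_3$ | $1,1,3$ | 126 | 6 | 16 | 2 |
| 6 | $2\omega_2$ | $1,0,2$ | 90 | 6 | 10 | 2 |

The values of $\nu$ arise as follows.

- In the first three rows, $\nu$ counts equilateral triangles in $\mu_N$.
- In the fourth row, it counts multisets of two antipodal pairs.
- For $N=12$, the kernels of $\Delta$ on $\wedge^2,\wedge^4,\wedge^6$ have dimensions $6,15,24$.
- In the seventh row, the weights $\pm(1,-1,1)$ each have multiplicity $3$.
- In the last three rows, only the zero weight contributes.

In all ten cases $H_J-\iota\le1$. Collecting the regular weights gives the table of Theorem 1.3.

### 4.2. Potential automorphy

**Theorem 4.1 ([PT, Thm. A, Cor. 2.2]).** *Let $\mathcal R$ be a pure weakly compatible system of representations of $G_{\mathbb Q}$ with distinct Hodge–Tate weights. Suppose it is orthogonal with even multiplier or symplectic with odd multiplier, and that the multipliers form a compatible system. Then its completed $L$-function is meromorphic on $\mathbb C$ and satisfies*
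$$\Lambda(\mathcal R,s)=\varepsilon(\mathcal R,s)\Lambda(\mathcal R^\vee,1-s).$$

*Proof of Theorem 1.3.* The classification was established in §4.1. For a regular motive, Proposition 3.3 verifies the hypotheses of Theorem 4.1 and gives $\mathcal R^\vee\simeq\mathcal R(m+1)$. After absorbing the conductor into $\Lambda$, we obtain $\Lambda(s)=\varepsilon\Lambda(m+2-s)$ with $\varepsilon$ constant. Applying this twice gives $\varepsilon^2=1$. ∎

## 5. The sheaf $\mathrm{Sym}^5\mathrm{Kl}_4$

Let $\mathrm M=\mathrm M_4^{5\omega_1}$. Here $J=4$ and $\nu=0$, so Theorem 3.4 gives the Hodge numbers stated in Theorem 1.4. The representation
$$\rho=\rho_\ell\colon G_{\mathbb Q}\to\mathrm O(W),\qquad W=\mathrm M_\ell(8),$$
has Hodge–Tate weights $\mathcal A=\{0,0,\pm1,\pm2,\pm4\}$. The corresponding weights on either half-spin representation are
$$\mathcal B=\{(\pm4\pm2\pm1)/2\}=\{\pm\tfrac12,\pm\tfrac32,\pm\tfrac52,\pm\tfrac72\}.$$

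### 5.1. The Galois representation

The first lemma applies the Picard–Lefschetz formula in the same way as [FSY] and [Q1].

**Lemma 5.1.** *The motive $\mathrm M$ has good reduction outside $\{3,5,13,17\}$. For $\ell\ne17$, inertia at $17$ acts through a reflection. The character $\det\rho$ cuts out $K=\mathbb Q(\sqrt{1105})$, and complex conjugation has trace $0$ on $W$.*

*Proof.* A sum of five fourth roots of unity has the form $x+yi$, with $|x|+|y|\in\{1,3,5\}$. Its norm is $1,5,9,13,17$ or $25$. By Lemma 3.1, $Y$ is smooth outside the stated primes. In particular it is smooth at $2$.

At a bad prime $p$, the node indexed by $c$ has critical value $4\sum c_i$. This has valuation $1$ in $\mathbb Z_p^{\rm ur}$, since norm $25$ occurs only for associates of $5$. By [SGA7, XV], inertia acts through a group of order two. Its generator acts by $-1$ on the span of the mutually orthogonal vanishing cycles, and trivially on the orthogonal complement. These cycles come from $\mathrm H_c^{14}(Z)$.

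The stabilizer of a node in $S_5$ is a Young subgroup. It acts on the vanishing cycle by its determinant on the tangent space of $T$, which is $\mathrm{sgn}^3$. So each $S_5$-orbit of nodes contributes exactly one eigenvalue $-1$ on $W$.

The value $x+yi$ arises from $(7-|x|-|y|)/2$ multisets of roots of unity. Counting up to $\mu_4$, we find $2,3,1,1$ orbits for $p=3,5,13,17$ respectively. This gives the reflection. It also shows that the quadratic character $\det\rho$, which is independent of $\ell$, has conductor $5\cdot13\cdot17=1105$.

Complex conjugation has three eigenvalues of each sign outside the middle Hodge component. Its determinant is $1$, because $K$ is real. So the two remaining eigenvalues are $1$ and $-1$. ∎

**Proposition 5.2.** *For a set of primes $\ell$ of positive density, the image of $\rho_\ell$ is open in $\mathrm O(W)$.*

*Proof.* Let $\Phi=\rho(\mathrm{Frob}_2)$. By the appendix, its eigenvalues form four pairs $\alpha^{\pm1}$, and the numbers $16(\alpha+\alpha^{-1})$ are the roots of
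$$g(y)=y^4+15y^3-1124y^2-13920y+179200 .$$
This polynomial is irreducible modulo $13$. It is therefore irreducible over $\mathbb Q_\ell$ for a set of primes $\ell>17$ of positive density. Fix such an $\ell$.

The $2$-adic valuations of the eigenvalues form the multiset $\mathcal A$. So a ratio of two eigenvalues can be a root of unity only for the pair of $2$-adic units. In that case one, hence all, of the conjugate numbers $\alpha+\alpha^{-1}$ would be algebraic integers. This is impossible, as their sum is $-15/16$. Thus every positive power of $\Phi$ has distinct eigenvalues.

Let $\mathfrak g\subset\mathfrak{so}(W)=\wedge^2W$ be the Lie algebra of the image. Let $\delta\in W$ define the reflection at $17$, and put
$$W'=\{u\in W:\delta\wedge u\in\mathfrak g\}.$$
Taking brackets shows that $\wedge^2W'\subset\mathfrak g$. Since the reflection normalizes $\mathfrak g$, we have $x\delta\in W'$ for all $x\in\mathfrak g$. The identity
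$$[x,\delta\wedge u]=x\delta\wedge u+\delta\wedge xu$$
now shows that $W'$ is stable under $\mathfrak g$.

Hence $W'$ is stable under a power of $\Phi$, and $W'\otimes\bar{\mathbb Q}_\ell$ is a sum of eigenlines of $\Phi$. It contains the non-isotropic vector $\delta$, so it contains both lines of some pair $\alpha^{\pm1}$. Since $g$ is irreducible over $\mathbb Q_\ell$, it contains all four pairs. So $W'=W$ and $\mathfrak g=\mathfrak{so}(W)$. ∎

By Larsen's theorem [L, Thm. 3.17], we may discard a set of primes of density zero and assume more: $\pm\rho(G_{\mathbb Q})$ contains the image of a hyperspecial subgroup $\mathcal K\subset\mathrm{Spin}(W)$. We fix such an $\ell\ge19$.

### 5.2. Results on automorphic representations

Let $\pi$ be a unitary cuspidal representation of a general linear group, and $\eta$ a unitary Hecke character. We call $\pi$ *$\eta$-orthogonal* if $L^S(s,\pi,\mathrm{Sym}^2\otimes\eta^{-1})$ has a pole at $s=1$. We define *$\eta$-symplectic* in the same way with $\wedge^2$. If $\pi\simeq\pi^\vee\otimes\eta$, one of the two holds.

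We use three known facts.

**(T) Transfer [AS].** Let $\sigma$ be a globally generic unitary cuspidal representation of a quasi-split $\mathrm{GSpin}_8$, with the connected centre acting by $\eta$. It transfers to an isobaric sum of $\eta$-orthogonal cuspidal representations on $\mathrm{GL}_8$. The transfer respects parameters at all archimedean and almost all finite places. The same holds for $\mathrm{GSpin}_9$ and $\eta$-symplectic representations.

**(D) Descent [HuS].** Every $\eta$-orthogonal or $\eta$-symplectic cuspidal representation of $\mathrm{GL}_8$ is such a transfer. In the orthogonal case, the group is split if the central character is $\eta^4$.

**(E) Extension [HiS, Ch. 4].** Every irreducible space of cusp forms on $\mathrm{Spin}_8$ consists of restrictions of cusp forms on $\mathrm{GSpin}_8$ with unitary central character.

We say that an automorphic representation and a Galois representation *match* if Satake parameters and Frobenius eigenvalues agree at almost all places.

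**Theorem 5.3 ([FP, §9], [BP, §6.11]).** *Let $\pi$ be a unitary cuspidal representation of a general linear group over $L$. Suppose that each of its infinitesimal characters consists of integers, none occurring more than twice. Assume one of the following.*

1. *$L$ is CM, and the Asai $L$-function of $\pi$ has a pole at $s=1$.*
2. *$L$ is totally real, and there is $\eta$ of finite order such that $\pi$ is $\eta$-orthogonal with $\eta$ totally even, or $\eta$-symplectic with $\eta$ totally odd.*

*Then $\pi$ matches a semisimple $\ell$-adic representation of $G_L$. Its generalized Hodge–Tate weights are the negatives of the entries of the infinitesimal characters.*

After a twist by a power of $|\det|$, these are weakly regular odd representations in the terminology of the cited papers. The construction builds on work of Pilloni–Stroh and Goldring–Koskivirta.

**Lemma 5.4.** *Let $\Pi$ be a transfer as in (T), and $v$ a real place. Suppose the infinitesimal character of $\Pi_v$ is $\mathcal C+u$, with $\mathcal C\in\{\mathcal A,\mathcal B\}$ and $u\in\mathbb C$. Then $u$ is purely imaginary, and the parameter of $\Pi_v$ restricts to $\mathbb C^\times$ as*
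$$\bigoplus_{a\in\mathcal C}(z/\bar z)^a(z\bar z)^u.$$
*For $a\in\mathcal C$, we have $\eta_v(-1)=(-1)^{2a}$ in the orthogonal case and $\eta_v(-1)=-(-1)^{2a}$ in the symplectic case.*

*Proof.* The central character is unitary, so $u$ is imaginary. The parameter restricts to a sum of characters $z^{a+u}\bar z^{a'+u}$ with $a,a'\in\mathcal C$. As $\Pi_v$ is generic and unitary, $|a+a'|<1$. Hence $a'=-a$.

Let $x$ be an eigenvector for the largest $a$, which has multiplicity one. Let $j\in W_{\mathbb R}$ be the usual element with $j^2=-1$. For the bilinear form preserved up to $\eta_v$, we have $\langle x,jx\rangle\ne0$ and
$$\eta_v(-1)\langle x,jx\rangle=\langle jx,j^2x\rangle=(-1)^{2a}\langle jx,x\rangle .$$
This gives the sign. ∎

### 5.3. The half-spin representation

Let $\epsilon$ be the character of $\mathbb Q(i)$, and put $\tau=\epsilon\chi_{\rm cyc}^{-7}$. This is an even character. Consider the double cover $\mathrm{GSpin}_8\to\mathrm{SO}_8\times\mathbb G_m$ given by the standard representation and the spinor norm.

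**Proposition 5.5.** *There is a totally real Galois extension $F/\mathbb Q$, containing $K$, with the following properties. The pair $(\rho,\tau)|_{G_F}$ lifts to $\mathrm{GSpin}_8(\bar{\mathbb Q}_\ell)$. For a half-spin representation $r_1$ of the lift, there is an $\epsilon$-orthogonal cuspidal representation $\Pi_1$ of $\mathrm{GL}_8(\mathbb A_F)$ with infinitesimal characters $\mathcal B$, whose Satake parameters are $q_v^{-7/2}r_1(\mathrm{Frob}_v)$ for almost all $v$.*

*Proof.* The obstruction to lifting over $K$ lies in $\mathrm{Br}(K)[2]$. By Lemma 5.1, a complex conjugation maps to $(\mathrm{diag}(-1_4,1_4),1)$, which lifts to an involution. The obstruction is thus trivial at the real places, and it is split by a totally real quadratic extension of $K$.

Let $F_0$ be the Galois closure of this extension over $\mathbb Q$. It is totally real and solvable. Let $\tilde\rho$ be a lift over $F_0$. It is unramified almost everywhere, because its image has an open subgroup not containing $-1$.

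The half-spin representation $r_1\colon G_{F_0}\to\mathrm{GSO}_8$ has the totally even multiplier $\tau$. We check two further properties.

*The places above $\ell$.* For $v\mid\ell$, the crystalline pair $(\rho,\tau)$ lifts over the unramified quadratic extension of $K_v$. Its Hodge–Tate cocharacter lifts too, since $4+2+1+0\equiv7\pmod2$. By [W], the local lift is potentially semistable.

Its Weil–Deligne representation has no monodromy, and inertia acts through $\pm1$. So a quadratic twist of it is crystalline. The half-spin representation of this twist has weights $0,1,\dots,7$, within the Fontaine–Laffaille range. It is potentially diagonalizable by [BLGGT, Lem. 1.4.3]. The same holds for $r_1$, which agrees with it on an open subgroup.

*Residual irreducibility.* The group $\mathcal K$ is topologically perfect, and $F_0(\zeta_\ell)/\mathbb Q$ is solvable. Taking commutators gives $\mathcal K\subset\tilde\rho(G_{F_0(\zeta_\ell)})$. A half-spin representation of the finite spin group is absolutely irreducible. Hence $\bar r_1|_{G_{F_0(\zeta_\ell)}}$ is irreducible.

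Together with $\ell\ge2(8+1)$, these are the hypotheses of [BLGGT, Thm. C]. So $r_1$ becomes regular algebraic cuspidal automorphic over a totally real field $F\supset F_0$. By [BLGGT, Thm. 4.5.1], we may take $F$ Galois over $\mathbb Q$.

The unitary twist $\Pi_1$ satisfies $\Pi_1\simeq\Pi_1^\vee\otimes\epsilon$. Since $\epsilon$ is odd, (D) and Lemma 5.4 exclude the symplectic case. ∎

### 5.4. Triality

**Proposition 5.6.** *There is a CM quadratic extension $E/F$ such that $\rho|_{G_E}$ matches a cuspidal representation with infinitesimal characters $\mathcal A$.*

*Proof.* **Step 1: two further transfers.** The centre of the split group $\mathrm{Spin}_8$ has three subgroups $Z_0,Z_1,Z_2$ of order two. Each group
$$\mathbf G_i=(\mathrm{Spin}_8\times\mathbb G_m)/Z_i$$
is isomorphic to $\mathrm{GSpin}_8$. The standard representations of their dual groups induce the three eight-dimensional projective representations $\theta_0,\theta_1,\theta_2$ of $\mathrm{PSO}_8$. We number them so that $\theta_0$ gives $\rho$ and $\theta_1$ gives $r_1$.

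By (D), $\Pi_1$ is the transfer of a generic cuspidal representation of $\mathbf G_1$. Restricting its functions, we obtain a generic cuspidal representation $\sigma$ of $\mathrm{Spin}_8$.

Take a form in $\sigma$ with nonzero Whittaker coefficient. For $i=0,2$, use (E) to write it as a sum of restrictions of forms in irreducible cuspidal representations of $\mathbf G_i$. By orthogonality, we may keep only the terms with the same projective Satake parameters and infinitesimal characters as $\sigma$. One of these terms has a nonzero Whittaker coefficient.

By (T), the representation containing that term transfers to a representation $\Pi_i$ of $\mathrm{GL}_8(\mathbb A_F)$. It is an isobaric sum of $\eta_i$-orthogonal cuspidal representations, for some unitary $\eta_i$.

A semisimple element of $\mathrm{GSO}_8$ is determined up to $\mathrm{GO}_8$-conjugacy by its eigenvalues and multiplier. The resulting outer automorphism fixes $\theta_1$ and exchanges $\theta_0$ with $\theta_2$. The same applies to infinitesimal characters. Therefore:

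- for almost every $v$, the Satake parameter of $\Pi_{0,v}$ or of $\Pi_{2,v}$ is a scalar multiple of $\rho(\mathrm{Frob}_v)^{\rm ss}$;
- at each real place, the infinitesimal characters of $\Pi_0$ and $\Pi_2$ are translates of $\mathcal A$ or $\mathcal B$.

At this stage, the choices may depend on the place.

**Step 2: Galois representations.** Choose a CM quadratic extension $E/F$ over which all cuspidal constituents of $\Pi_0$ and $\Pi_2$ remain cuspidal. Extend $\eta_i^{-1}$ to a unitary Hecke character $\xi_i$ of $E$.

By Lemma 5.4, each archimedean component of $\xi_i$ has the form $(z/\bar z)^{a'}(z\bar z)^{-u}$ with $a'\in\mathcal C+\mathbb Z$. So $\Pi_{i,E}\otimes\xi_i$ has integral infinitesimal characters, with multiplicities at most two.

For a constituent $\pi$ of $\Pi_i$, we have
$$L^S(s,\pi_E\otimes\xi_i,\mathrm{As})=L^S(s,\pi,\mathrm{Sym}^2\otimes\eta_i^{-1})\,L^S(s,\pi,\wedge^2\otimes\eta_i^{-1}\epsilon_{E/F}),$$
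where $\epsilon_{E/F}$ is the quadratic character of $E/F$. The first factor has a pole at $s=1$, and the second does not vanish there [Sh]. By Theorem 5.3(1), $\Pi_{i,E}\otimes\xi_i$ matches a semisimple representation $r_i$ of $G_E$, for $i=0,2$.

**Step 3: comparison with $\rho$.** By Step 1 and Chebotarev's theorem,
$$\prod_{i=0,2}\bigl(\mathrm{tr}\,\mathrm{End}(r_i)-\mathrm{tr}\,\mathrm{End}(\rho)\bigr)=0$$
on the Zariski closure of the image of $(r_0,r_2,\rho)$. The identity component of this group is irreducible as a variety. So one factor vanishes on it, say the factor of index $i$.

On that component, $\mathrm{End}(r_i)\simeq\mathrm{End}(\rho)$. By Proposition 5.2, the projectivization of $r_i$ therefore factors there through an irreducible projective representation $\theta_j$ of $\mathrm{PSO}_8$. The three representations $\mathrm{End}(\theta_j)$ have different highest weights, so $j=0$.

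After conjugation, $r_i$ and $\rho$ thus agree projectively on an open normal subgroup of $G_E$. The centralizer of $\mathrm{PSO}_8$ in $\mathrm{PGL}_8$ is trivial, so they agree projectively on all of $G_E$. Hence $r_i=\rho\otimes\chi$ for a character $\chi$.

The generalized Hodge–Tate weights of $\chi$ are integers. So $\chi$ is Hodge–Tate, and it comes from an algebraic Hecke character. The representation $\Pi_{i,E}\otimes\xi_i\chi^{-1}$ then matches $\rho|_{G_E}$. It is cuspidal because $r_i$ is irreducible. Its infinitesimal characters are $\mathcal A$ by the last assertion of Theorem 5.3. ∎

### 5.5. The functional equation

We follow Taylor's argument by solvable descent and Brauer induction, with Theorem 5.3 supplying the Galois representations.

**Lemma 5.7.** *Let $L\subset F$ with $F/L$ solvable. Then $\rho|_{G_L}$ matches a cuspidal representation $\Pi_L$ with infinitesimal characters $\mathcal A$.*

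*Proof.* Starting from $E$, it suffices to descend along a cyclic extension $L'/L$ of prime degree with $L$ totally real.

By strong multiplicity one, $\Pi_{L'}$ is self-dual and Galois invariant. By [AC], it descends to a cuspidal $\Pi$, and $\Pi\simeq\Pi^\vee\otimes\eta$ for a character $\eta$ of $\mathrm{Gal}(L'/L)$.

By (D) and Lemma 5.4, $\Pi$ satisfies hypothesis (2) of Theorem 5.3. The Galois representation matching $\Pi$ restricts to the irreducible representation $\rho|_{G_{L'}}$. It is therefore a twist of $\rho|_{G_L}$ by a character of $\mathrm{Gal}(L'/L)$. Undoing this twist gives $\Pi_L$. ∎

*Proof of Theorem 1.4.* Only (FE) remains to be shown. By Brauer's theorem, write
$$1=\sum_jn_j\,\mathrm{Ind}_{\mathrm{Gal}(F/L_j)}^{\mathrm{Gal}(F/\mathbb Q)}\chi_j,$$
with $F/L_j$ solvable and $\chi_j$ of degree one. Using complete automorphic $L$-functions, put
$$\Lambda_\pm(s)=\prod_j\Lambda(s,\Pi_{L_j}\otimes\chi_j^{\pm1})^{n_j}.$$
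Both functions are meromorphic. At almost all primes, both have the Euler factors of $L^S(\mathrm{Sym}^5\mathrm{Kl}_4;s+8)$.

Their gamma factors also agree. The central character $\det\rho$ is even, so the two zero entries of $\mathcal A$ give $1\oplus\mathrm{sgn}$ at every real place. The gamma factor is thus
$$\Gamma_{\mathbb C}(s)\Gamma_{\mathbb C}(s+1)\Gamma_{\mathbb C}(s+2)\Gamma_{\mathbb C}(s+4).$$

Since the $\Pi_{L_j}$ are self-dual,
$$\Lambda_\pm(s)=\varepsilon_\pm A^{1/2-s}\Lambda_\mp(1-s)$$
for some constants $\varepsilon_\pm$ and $A>0$.

The ratio $\Psi=\Lambda_+/\Lambda_-$ is a finite product of factors $(1-\alpha p^{-s})^{\pm1}$. The Jacquet–Shalika bound gives $|\alpha|<p^{1/2}$, so $\Psi$ has no zeros or poles in $\mathrm{Re}\,s\ge1/2$. Since $\Psi(s)\Psi(1-s)$ is constant, it has none at all. All its factors therefore cancel, and $\Psi=1$.

Hence $\Lambda(s)=A^{s/2}\Lambda_+(s-8)$ satisfies $\Lambda(s)=\varepsilon_+\Lambda(17-s)$. Applying this twice gives $\varepsilon_+=\pm1$. ∎

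## Appendix A. Computation of moments at $p=2$

Let $q$ be a power of $2$ and $a\in\mathbb F_q^\times$. The Frobenius polynomial of $\mathrm{Kl}_4$ at $a$ is
$$x^4-s_1x^3+s_2x^2-q^3s_1x+q^6,$$
where $s_1=-\mathrm{Kl}_4(a;q)$ and $s_1^2-2s_2=-\mathrm{Kl}_4(a;q^2)$. The trace on the fifth symmetric power is
$$t_5(a)=s_1\bigl(s_1^4-4s_1^2s_2+3s_2^2+3q^3s_1^2-2q^3s_2-2q^6\bigr).$$

In characteristic $2$, the standard Kloosterman sheaf of $\mathrm{SO}_5$ is $\mathrm{Kl}_5$ up to a Tate twist [XZ]. This gives $s_2=q^3+q\,\mathrm{Kl}_5(a;q)$.

Both Kloosterman sums are found by Fourier inversion from the Gauss sums. The nontrivial Gauss sums are $2$ for $q=4$ and $-1\pm\sqrt{-7}$ for $q=8$. For $q=16$, they are $-4$, $4$ and $1\pm\sqrt{-15}$, for characters of order $3$, $5$ and $15$ respectively.

The results follow, with exponents denoting multiplicities.

| $q$ | values of $(s_1,s_2)$ | $\sum_at_5(a)$ |
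|---|---|---|
| 2 | $(-1,6)$ | $115$ |
| 4 | $(-11,148),\ (5,20)^2$ | $-114257$ |
| 8 | $(-7,-696),\ (-23,584)^3,\ (25,840)^3$ | $2465215$ |
| 16 | $(-175,14608),\ (-15,5392)^2,\ (81,6416)^4,\ (-31,3856)^4,\ (1,-1264)^4$ | $-1912738049$ |

The monodromy group of $\mathrm{Kl}_4$ is $\mathrm{Sp}_4$ in characteristic $2$ as well [K, Ch. 11], so (2.2) applies. By Lemma 5.1 and Proposition 3.2, the middle cohomology has dimension $8$.

The slopes at $\infty$ are at most $1/4$, so $\dim \mathrm H_c^1\le56/4=14$. Since $\dim V^{I_0}=6$, it follows that $V^{I_\infty}=0$. Therefore
$$\mathrm{tr}(\mathrm{Frob}_q\mid\mathrm M_\ell(4))=-q^{-4}\Bigl(\sum_at_5(a)+1+q^2+q^3+q^4+q^5+q^6\Bigr).$$
For $q=2,4,8,16$, these traces are $-15,\ 425,\ -675,\ 28913$.

Newton's identities give
$$\det(x-16\Phi)=x^8+15x^7-100x^6-2400x^5-3072x^4+\cdots .$$
The middle coefficient is nonzero, so the orthogonal transformation $\Phi$ has determinant $1$. The polynomial is then $x^4g(x+256/x)$, with $g$ as in Proposition 5.2.

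Its coefficients have $2$-adic valuations $0,0,2,5,10,13,18,24,32$. Its slopes are therefore $0,2,3,4,4,5,6,8$, which is the multiset $\mathcal A+4$.

Finally, $g(y+6)\equiv y^4-y^2+10y+4\pmod{13}$, and this quartic has no root in $\mathbb F_{13}$. A quadratic factor $y^2+uy+v$ would make $u^2$ a root of the resolvent cubic $(z-2)(z^2-2)$. This is impossible, because $2$ is not a square modulo $13$. So $g$ is irreducible modulo $13$.
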